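\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=.9in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\Ha}{\mathcal{H}^{N-1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wkto}{\rightharpoonup}
\newcommand{\wksto}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{remark}[lem]{Remark}
\newtheorem{definition}[lem]{Definition}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

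\begin{document}
\pagestyle{plain}

\title{Sharp Interface Limit of the Cahn--Hilliard Reaction Model without Energy Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laux and Stinson proved that solutions of the Cahn--Hilliard reaction model converge to a BV-solution of a Mullins--Sekerka type equation, provided that their energies converge. We identify the limit without this proviso, in every dimension, for nondegenerate double-well potentials. It satisfies the pointwise Gibbs--Thomson relation, a weak contact angle condition, and a dissipation inequality of De Giorgi type. In this inequality the reaction is governed by a boundary phase, which may differ from the trace of the bulk phase at the cost of surface energy. An example with smooth, well-prepared data shows that the two phases can indeed differ, and that the theorem of Laux and Stinson is false without its hypothesis. The main tool is a convergence theorem, valid up to the boundary, for phase fields whose chemical potentials are bounded in $W^{1,p}$ with $p>2N/(N+2)$. It proves a conjecture of R\"oger and Tonegawa, who asked for $p>N/2$.
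\end{abstract}

\maketitle

\section{Introduction}

When a lithium-ion battery is cycled, its cathode particles separate into lithium-rich and lithium-poor regions. Ions enter and leave through the surface of a particle, at a rate that depends on which phase is exposed there. These two effects are coupled in the Cahn--Hilliard reaction (CHR) model of Bazant and collaborators (see \cite{Bazant}),
\begin{equation}\label{CHR}
\text{CHR}_\eps\text{ model}\qquad\left\{\begin{aligned}
&\p_t c=\Delta\mu,\quad \mu=-\eps\Delta c+\tfrac1\eps f'(c)&&\text{in }\Omega\times(0,T),\\
&\p_n c=0,\quad \p_n\mu=R(c,\mu)&&\text{on }\p\Omega\times(0,T).
\end{aligned}\right.
\end{equation}
Here $\Omega\subset\R^N$ has outer normal $n$, the potential $f$ has wells at $0$ and $1$, and $R$ is the reaction rate. The evolution is driven by the energy
\[
I_\eps[c]:=\int_\Omega e_\eps(c)\,dx,\qquad e_\eps(c):=\frac\eps2|\nabla c|^2+\frac1\eps f(c).
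\]
Its $\Gamma$-limit is $I_0[c]:=\sigma|Dc|(\Omega)$ for $c\in BV(\Omega;\{0,1\})$, where $\sigma:=\int_0^1\sqrt{2f}$ \cite{Modica87}.

As $\eps\to0$ one expects the Mullins--Sekerka reaction (MSR) model. In it, $\mu$ is harmonic in each phase and satisfies $\p_n\mu=R(c,\mu)$. The interface moves with the jump of the normal derivative of $\mu$, meets $\p\Omega$ at a right angle, and obeys the Gibbs--Thomson relation $\sigma H=\mu\nu$. Laux and Stinson \cite[Theorem 5.5]{LS} proved convergence to a BV-solution of this model under the hypothesis
\begin{equation}\label{EC}
\int_0^TI_\eps[c_\eps(t)]\,dt\to\int_0^TI_0[c(t)]\,dt,
\end{equation}
which goes back to Luckhaus and Sturzenhecker \cite{LucStu}. They use \eqref{EC} twice: to obtain the Gibbs--Thomson relation, and to show that the boundary values of $c_\eps$ converge to those of $c$. This paper describes the limit when \eqref{EC} is not assumed.

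For the Cahn--Hilliard equation ($R=0$), no such hypothesis is needed while the limit problem has a smooth solution away from $\p\Omega$. See Alikakos, Bates, and Chen \cite{ABC} and, for general well-prepared data, Dong \cite{Dong}. Beyond singularities, Chen \cite{Chen} obtained a varifold limit, but without equipartition of energy, a pointwise Gibbs--Thomson relation, or a contact angle. Hensel and Stinson \cite{HS} built solutions with the last two properties for $N\le3$ by minimizing movements, and asked whether phase fields converge to such solutions. Weak-strong uniqueness in their class is proved in \cite{FHLS}.

The main obstacle is a problem at fixed time. For chemical potentials bounded in $W^{1,p}$ with $p>N/2$, Tonegawa \cite{Ton}, extending \cite{HT}, showed that in the interior the diffuse interfaces converge to an integral varifold. Its multiplicity $\theta$ appears in the resulting relation $\sigma\theta H=\mu\nu$. R\"oger and Tonegawa \cite{RT} removed the factor $\theta$ for $p>N$. They conjectured \cite[Remark 1.2]{RT} that $p>N/2$ suffices, as it does for limits of sharp interfaces \cite{Sch}. For \eqref{CHR} only $p=2$ is available, so \cite{Ton} is restricted to $N\le3$ and \cite{RT} does not apply. Integrality up to the boundary is known for critical points of $I_\eps$ \cite{LPS}. Integrality has also been proved under diffuse curvature bounds: see \cite{NW}, and for the Willmore bound $\int\mu_\eps^2\le C\eps$ see \cite{RS} and the recent preprint \cite{Will}, which treats all dimensions. The dissipation in \eqref{CHR} does not provide bounds of this kind.

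Our results, Theorems \ref{thm:static}, \ref{thm:main}, and \ref{thm:example}, can be summarized as follows.

\begin{thm*}
Let $N\ge2$ and let $f$ and $R$ be as in Section \ref{sec:ass}.
\begin{enumerate}[label=(\alph*)]
\item Phase fields with bounded energy and with chemical potentials bounded in $W^{1,p}$, $p>\frac{2N}{N+2}$, subconverge to an integral varifold, and $\sigma H=\mu\nu$ almost everywhere on the limit interface. Under the Neumann condition the convergence holds up to $\p\Omega$.
\item Every sequence of weak solutions of \eqref{CHR} with well-prepared data subconverges to a varifold solution $(c,\mu,b)$ of the MSR model (Definition \ref{def:sol}). The reaction is governed by the limit $b$ of the boundary values of $c_\eps$.
\item There are well-prepared data in a disc for which \eqref{EC} fails, $b$ is not the trace of $c$, and $c$ is not a BV-solution for any choice of chemical potential.
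\end{enumerate}
\end{thm*}

In (c), a lithium-rich film of vanishing thickness stays on the surface and continues to control the reaction. So the additional unknown $b$ in (b) is necessary.

Sections \ref{sec:ass} and \ref{sec:frame} contain the assumptions and the framework. Parts (a), (b), and (c) are proved in Sections \ref{sec:static}, \ref{sec:conv}, and \ref{sec:example}. Section \ref{sec:conv} also shows that regular varifold solutions carry no hidden energy and solve the MSR model.

The route to equipartition through a monotonicity formula is that of \cite{HT,Ton,RS}. To make it independent of the dimension we use an integral form of Modica's gradient bound \cite{Modica85}. For integrality we use the method of Allard \cite{Allard86}. These steps were worked out independently of \cite{Will} and may overlap with it in technique. The factor $\theta$ is removed by a new argument, in which a second phase field is pressed against the given one by means of an obstacle problem.

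Two limitations should be stated. We require $f$ to be nondegenerate, which \cite{LS} does not; part (a) is false without some condition of this kind. Also, $b$ is a weak limit in time, and we do not know whether it can take values strictly between $0$ and $1$.

\section{Assumptions}\label{sec:ass}

Throughout, $N\ge2$, the set $\Omega\subset\R^N$ is bounded and open with $C^2$ boundary, and $\eps$ runs through a sequence tending to $0$. Subsequences are not relabeled. Let $2^*=\frac{2N}{N-2}$ and $2^\#=\frac{2(N-1)}{N-2}$; for $N=2$ these are arbitrary numbers greater than $2$. Fix $q\in[2,2^\#)$, with conjugate exponent $q'$.

\begin{enumerate}[label=(\roman*)]
\item The potential $f\in C^2(\R)$ satisfies, for some $a\in(0,\frac12)$ and $\gamma>0$,
\begin{gather}
f(0)=f(1)=0,\qquad f>0\text{ elsewhere},\qquad f''\ge\gamma\text{ on }\R\setminus(a,1-a),\label{ass:f}\\
|f''(s)|\le C(1+|s|^{2^*/2-1}).\label{ass:growth}
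\end{gather}
\item The function $G(s,w):=\int_0^wR(s,\rho)\,d\rho$ belongs to $C^1(\R^2)$, with $\p_wG=R$, and
\begin{equation}\label{ass:R}
\begin{gathered}
(R(s,w_2)-R(s,w_1))(w_2-w_1)\le-\tfrac1C|w_2-w_1|^2,\\
|R(s,w)|\le C(1+|s|+|w|^{q-1}),\qquad|R(s,\pm1)|\le C.
\end{gathered}
\end{equation}
\end{enumerate}
Apart from the last condition in \eqref{ass:f}, these are the hypotheses of \cite{LS}. They imply that $G$ is bounded above.

We write $\bar s:=\min\{1,\max\{0,s\}\}$ and $\phi(s):=\int_0^{\bar s}\sqrt{2f}$, so that $|\nabla\phi(u)|\le e_\eps(u)$. By \eqref{ass:f}, we have $f\ge\frac1C\dist(\cdot,\{0,1\})^2$ on $\R$, $(f')^2\le Cf$ on $[0,1]$, and $2\gamma f\le(f')^2$ outside $(a,1-a)$.

\begin{remark}
Suppose that $f$ had critical points $s_j\to0$ with $s_j\neq0$. For $\eps_j=f(s_j)$, the constant function $s_j$ would have chemical potential $0$ and energy density $1$. The energy would then not concentrate on a hypersurface.
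\end{remark}

\section{Functional Framework}\label{sec:frame}

\subsection{Dissipation potentials}
For $v\in H^1(\Omega)$ let
\[
\A_c(v):=\frac12\int_\Omega|\nabla v|^2\,dx-\int_{\p\Omega}G(c,v)\,d\Ha,
\]
and let $\A_c^*\ge0$ be its convex conjugate on $H^1(\Omega)^*$. Following \cite[Definition 4.1]{LS}, a \emph{weak solution} of \eqref{CHR} is a function $c_\eps\in L^\infty(0,T;H^1(\Omega))\cap C([0,T);L^2(\Omega))$ with $c_\eps(0)\in H^1(\Omega)$ and $\p_tc_\eps\in L^{q'}(0,T;H^1(\Omega)^*)$, together with $\mu_\eps\in L^2(0,T;H^1(\Omega))$. For almost every $t$ one requires that $\mu_\eps=-\eps\Delta c_\eps+\frac1\eps f'(c_\eps)$ and $\p_nc_\eps=0$ hold weakly, and that
\begin{equation}\label{dissEps}
I_\eps[c_\eps(t)]+\int_0^t\A_{c_\eps}(\mu_\eps)+\A^*_{c_\eps}(-\p_tc_\eps)\,ds\le I_\eps[c_\eps(0)].
\end{equation}
The data are \emph{well prepared} if $c_\eps(0)\to c_0\in BV(\Omega;\{0,1\})$ in $L^1(\Omega)$ and $I_\eps[c_\eps(0)]\to I_0[c_0]$. We use three facts from \cite{LS}, none of which depends on \eqref{EC}.
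\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Weak solutions exist for all data in $H^1(\Omega)$ \cite[Theorem 4.4]{LS}.
\item\label{F2} If $q=2$, then $I_\eps[c_\eps]$ is absolutely continuous with derivative $\la\p_tc_\eps,\mu_\eps\ra$, and
\[
\la\p_tc_\eps,\psi\ra=-\int_\Omega\nabla\mu_\eps\cdot\nabla\psi\,dx+\int_{\p\Omega}R(c_\eps,\mu_\eps)\psi\,d\Ha
\]
for almost every $t$ and all $\psi\in H^1(\Omega)$ \cite[Proposition 4.2, Remark 4.3]{LS}.
\item\label{F3} For well-prepared data, $I_\eps[c_\eps]$ is bounded in $L^\infty(0,T)$. Along a subsequence, $c_\eps(t)\to c(t)$ in $L^1(\Omega)$ for almost every $t$, and $\p_tc_\eps\wkto\p_tc$ and $\mu_\eps\wkto\mu$, where $c(0)=c_0$ and
\begin{equation}\label{class}
c\in L^\infty(0,T;BV(\Omega;\{0,1\})),\quad\p_tc\in L^{q'}(0,T;H^1(\Omega)^*),\quad\mu\in L^2(0,T;H^1(\Omega))
\end{equation}
\cite[Theorem 5.4 and its proof]{LS}.
\end{enumerate}

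We need two extensions of $\A$ to boundary phases $b\colon\p\Omega\to[0,1]$. Define $\ov\A_b$ and $\un\A_b$ by replacing $G(c,v)$ in the definition of $\A_c(v)$ by, respectively,
\[
(1-b)G(0,v)+bG(1,v)\quad\text{and}\quad\sup\big\{(1-b)G(0,w_0)+bG(1,w_1):(1-b)w_0+bw_1=v\big\}.
\]
Both equal $\A_b$ when $b$ takes values in $\{0,1\}$. In general,
\begin{equation}\label{gap}
0\le\ov\A_b(v)-\un\A_b(v)\le C\int_{\p\Omega}b(1-b)|R(1,v)-R(0,v)|^2\,d\Ha.
\end{equation}
To see this, write $w_0=v-bz$ and $w_1=v+(1-b)z$. By \eqref{ass:R}, the expression in the supremum exceeds its value at $z=0$ by at most $b(1-b)[(R(1,v)-R(0,v))z-z^2/C]$.

\subsection{Varifolds}
All varifolds have dimension $N-1$. We write $\|V\|$ for the weight of $V$, $\delta V$ for its first variation, $H_V$ for its generalized mean curvature, and $\theta$ for its multiplicity, extended by zero. For $c\in BV(\Omega;\{0,1\})$ let $\Sigma_c:=\Omega\cap\p^*\{c=1\}$ and $\nu_c:=Dc/|Dc|$. Sobolev functions are identified with their precise representatives, which are defined $\Ha$-almost everywhere.

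The letter $D$ stands for either $\Omega$ or $\ov\Omega$. A field $\Psi\in C^1_c(D;\R^N)$ is \emph{tangential} if $\Psi\cdot n=0$ on $D\cap\p\Omega$.

\begin{definition}\label{def:GT}
Let $c\in BV(\Omega;\{0,1\})$ and $\mu\in W^{1,1}(\Omega)$. An integral varifold $V$ on $D$ is a \emph{Gibbs--Thomson varifold} for $(c,\mu)$ if
\begin{enumerate}[label=(\roman*)]
\item up to $\Ha$-null sets, $\theta$ is odd on $\Sigma_c$ and even on $\Omega\setminus\Sigma_c$;
\item $\sigma\,\delta V(\Psi)=\int_\Omega\dv(\mu\Psi)c\,dx$ for all tangential $\Psi$;
\item $\mu$ is locally $|Dc|$-integrable on $D$, and
\begin{equation}\label{GT}
\sigma H_V=\mu\nu_c\quad\Ha\text{-a.e. on }\Sigma_c,\qquad H_V=0\quad\|V\|\text{-a.e. on }\Omega\setminus\Sigma_c;
\end{equation}
\item $\theta=1$ holds $\Ha$-almost everywhere on $\Sigma_c\cap\{\mu\ne0\}$.
\end{enumerate}
\end{definition}

For $D=\ov\Omega$, condition (ii) contains the weak form of the right angle condition. A \emph{BV-solution} of the MSR model \cite[Definition 5.2]{LS} is a pair $(c,\mu)$ as in \eqref{class}, with $c(0)=c_0$, such that for almost every $t$ the unit density varifold of $\Sigma_{c(t)}$ satisfies (ii) on $\ov\Omega$ and
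\begin{equation}\label{dissBV}
I_0[c(t)]+\int_0^t\A_c(\mu)+\A_c^*(-\p_tc)\,ds\le I_0[c_0].
\end{equation}

We use two theorems on varifolds with locally bounded first variation in an open set. By Allard \cite[5.5]{Allard72}, such a varifold is rectifiable if its density is positive $\|V\|$-almost everywhere. By Menne \cite[Theorem 1]{Menne}, if it is integral, then it is covered up to a null set by countably many $C^2$ hypersurfaces, and $H_V$ agrees $\|V\|$-almost everywhere on each of them with its mean curvature. Hence two such integral varifolds satisfy
\begin{equation}\label{locality}
H_V=H_{V'}\qquad\Ha\text{-a.e. on }\{\theta>0\}\cap\{\theta'>0\}.
\end{equation}
In particular, the curvature on $\Sigma_c$ in \eqref{GT} is determined by $c$ alone.

We also need Allard's strong constancy lemma \cite{Allard86}. We recall its proof, following \cite{DDG}.

\begin{lem}\label{lem:constancy}
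Let $B'\subset\R^{N-1}$ be a ball and let $\vartheta_k\ge0$ be bounded in $L^1(B')$. Suppose that $\nabla\vartheta_k=\dv X_k+\beta_k$, where $X_k\to0$ in $L^1(B')$ and the measures $\beta_k$ have bounded total variation. Then $(\vartheta_k)$ is precompact in $L^1_{\rm loc}(B')$.
\end{lem}
\begin{proof}
After multiplying by a cutoff, we may assume that all terms have compact support. Convolution with the gradient of the Newtonian kernel gives $\vartheta_k=a_k+h_k$. The part $h_k$ coming from $\beta_k$ is precompact in $L^1_{\rm loc}$. The part $a_k$ tends to $0$ in distributions and, by the weak $L^1$ Calder\'on--Zygmund estimate, in measure. Since $a_k^-\le|h_k|$, we get $a_k^-\to0$ in $L^1_{\rm loc}$. Then $|a_k|=a_k+2a_k^-\to0$ in $L^1_{\rm loc}$ as well.
\end{proof}

\section{The Gibbs--Thomson Relation at Fixed Time}\label{sec:static}

In this section only \eqref{ass:f} is assumed of $f$. Fix $p>\frac{2N}{N+2}$. Decreasing $p$, we may take $p<2$. The embedding $W^{1,p}(\Omega)\subset L^2(\Omega)$ is compact.

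We consider $u_\eps\in H^1(\Omega)$ with $f'(u_\eps)\in L^1_{\rm loc}(D)$ such that
\begin{equation}\label{AC}
\int_\Omega\eps\nabla u_\eps\cdot\nabla\psi+\frac1\eps f'(u_\eps)\psi\,dx=\int_\Omega(\mu_\eps+g_\eps)\psi\,dx
\end{equation}
for all bounded $\psi\in H^1(\Omega)$ with compact support in $D$. Thus $D=\ov\Omega$ imposes the Neumann condition, and $D=\Omega$ imposes no boundary condition. We assume that
\begin{equation}\label{bounds}
I_\eps[u_\eps]+\|\mu_\eps\|_{W^{1,p}(\Omega)}\le\Lambda,\qquad|g_\eps|\le\Lambda\sqrt{f(\bar u_\eps)}.
\end{equation}
The term $g_\eps$ is included for the sake of the obstacle problem in Section \ref{sec:obstacle}. Set
\[
e_\eps:=e_\eps(u_\eps),\qquad E_\eps:=e_\eps\,\mathcal L^N\llcorner\Omega,\qquad\xi_\eps:=\frac\eps2|\nabla u_\eps|^2-\frac1\eps f(u_\eps).
\]
Along a subsequence, $u_\eps\to c\in BV(\Omega;\{0,1\})$ in $L^2(\Omega)$ by \cite{Modica87}, $\mu_\eps\wkto\mu$ in $W^{1,p}(\Omega)$, and $E_\eps\wksto E$ and $g_\eps\nabla u_\eps\wksto F$ as measures on $D$. Here $\sigma|Dc|\le E$ and $|F|\le\Lambda E$.

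\begin{thm}\label{thm:static}
Assume \eqref{AC} and \eqref{bounds} with $g_\eps=0$. Then the conclusions of Proposition \ref{prop:integral} hold, and $V$ is a Gibbs--Thomson varifold on $D$ for $(c,\mu)$.
\end{thm}

Since $\frac{2N}{N+2}\le\frac N2$, the case $D=\Omega$, applied in balls, proves the conjecture in \cite[Remark 1.2]{RT}. Since $\frac{2N}{N+2}<2$, potentials in $H^1$ are covered in every dimension.

\begin{prop}\label{prop:integral}
Assume \eqref{AC} and \eqref{bounds}. Along a subsequence, $\xi_\eps\to0$ in $L^1_{\rm loc}(D)$, and $E=\sigma\|V\|$ for an integral varifold $V$ on $D$. It satisfies Definition \ref{def:GT}(i) and
\begin{equation}\label{firstvar}
\sigma\,\delta V(\Psi)=\int_\Omega\dv(\mu\Psi)c\,dx-\int\Psi\cdot dF\qquad\text{for all tangential }\Psi.
\end{equation}
For each compact $K\subset D$,
\begin{equation}\label{trace}
\int_K|h|\,dE\le C_K\|h\|_{W^{1,p}(\Omega)}\qquad\text{for all }h\in W^{1,p}(\Omega).
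\end{equation}
If $D=\ov\Omega$, the traces of $u_\eps$ converge in $L^2(\p\Omega)$ to some $b\in BV(\p\Omega;\{0,1\})$, and
\begin{equation}\label{parity}
b-c\equiv\theta\pmod 2\qquad\Ha\text{-a.e. on }\p\Omega.
\end{equation}
\end{prop}

We prove the proposition in Sections \ref{sec:apriori}--\ref{sec:integrality} and the theorem in Section \ref{sec:obstacle}. Below, $K\subset D$ is compact, and $\eta\in C^1_c(D;[0,1])$ equals $1$ on $K$. We take $\eta\equiv1$ if $D=\ov\Omega$. Constants may depend on $K$ and $\Lambda$. We often write $u$ for $u_\eps$.

\subsection{A priori estimates}\label{sec:apriori}

\begin{lem}\label{lem:tails}
For $0\le\delta\le a/2$,
\begin{equation}\label{tails}
\int_{K\cap\{u\notin[\delta,1-\delta]\}}e_\eps+\frac1\eps f'(u)^2\,dx\le C(\delta+\eps),\qquad\eps^3\int_{K\cap\Omega}|D^2u|^2\,dx\le C.
\end{equation}
\end{lem}
\begin{proof}
Let $h$ be the continuous function that equals $f'$ outside $[\delta,1-\delta]$, vanishes on $[a,1-a]$, and is affine on the two remaining intervals. Then $f'h\ge h^2$ and $h'\ge-C\delta$, and $h'\ge\gamma$ outside $[\delta,1-\delta]$. Truncate $h$ at the levels $\pm k$, test \eqref{AC} with $\eta^2h(u)$, apply Young's inequality, and let $k\to\infty$. This gives
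\begin{equation}\label{testh}
\int_\Omega\eta^2\Big(\eps h'(u)|\nabla u|^2+\frac{h(u)^2}{2\eps}\Big)dx\le\eps\int_\Omega(\mu_\eps+g_\eps)^2dx+4\eps^3\int_\Omega|\nabla\eta|^2|\nabla u|^2dx\le C\eps,
\end{equation}
and the first estimate follows. Taking $\delta=0$ and using $(f')^2\le Cf$ on $[0,1]$, we see that $\eps^3|\Delta u|^2$ is bounded in $L^1_{\rm loc}(D)$. Elliptic regularity gives the second estimate.
\end{proof}

It follows that the stress tensor $S_\eps:=e_\eps\mathbb I-\eps\nabla u\otimes\nabla u$ lies in $W^{1,1}_{\rm loc}(D)$. As in \cite{LM}, it satisfies $\dv S_\eps=(\mu_\eps+g_\eps)\nabla u$, and $S_\eps n=e_\eps n$ on $D\cap\p\Omega$. Put $F_\eps:=\mu_\eps\nabla(u-\bar u)+g_\eps\nabla u$. For every $\Psi\in C^1_c(D;\R^N)$ we obtain
\begin{equation}\label{stress}
\int_\Omega S_\eps:\nabla\Psi\,dx=\int_\Omega\dv(\mu_\eps\Psi)\bar u-F_\eps\cdot\Psi\,dx+\int_{\p\Omega}(e_\eps-\mu_\eps\bar u)\Psi\cdot n\,d\Ha.
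\end{equation}
By \eqref{tails} with $\delta=0$, we have $\nabla(u-\bar u)\wkto0$ in $L^2_{\rm loc}(D)$. As $\mu_\eps\to\mu$ in $L^2$, the fields $F_\eps$ are bounded in $L^1_{\rm loc}(D)$ and $F_\eps\wksto F$.

If $D=\ov\Omega$, we choose $\Psi=n$ on $\p\Omega$, as in \cite{MT}, and find that $\int_{\p\Omega}e_\eps$ is bounded. The compactness theorem of \cite{Modica87}, applied on $\p\Omega$, then gives the convergence of the traces to some $b\in BV(\p\Omega;\{0,1\})$. If also $g_\eps=0$, then \eqref{testh} gives $\gamma\|\nabla(u-\bar u)\|_{L^2}^2\le\|\mu_\eps\|_{L^2}^2$. Therefore
\begin{equation}\label{bdryEnergy}
\int_{\p\Omega}e_\eps\,d\Ha\le C(\Omega,f)\big(1+I_\eps[u_\eps]+\|\mu_\eps\|^2_{H^1(\Omega)}\big).
\end{equation}

\begin{lem}\label{lem:disc}
We have $\int_{K\cap\Omega}\xi_\eps^+\,dx\le C\eps^{1/4}$.
\end{lem}
\begin{proof}
Put $w:=\nabla u$ and
\[
P:=\frac\eps2|w|^2-\frac1\eps f(\bar u)\ge\xi_\eps,\qquad m:=-\eps\Delta u+\frac1\eps f'(\bar u).
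\]
By \eqref{AC} and \eqref{tails} with $\delta=0$, the function $m$ is bounded in $L^2_{\rm loc}(D)$. On $\{P>0\}$ let $\nu:=w/|w|$ and $z:=D^2u\,\nu-(\Delta u)\nu$. Direct computation gives
\begin{equation}\label{algebra}
\begin{gathered}
\nabla P=|w|(\eps z-m\nu),\qquad\dv\nu=-\frac{z\cdot\nu}{|w|},\\
|D^2u|^2-(\Delta u)^2-2z\cdot D^2u\,\nu=|D^2u|^2-|D^2u\,\nu|^2-|z|^2\ge-|z|^2.
\end{gathered}
\end{equation}

\textbf{Step 1: A bound for $z$.} For $\psi\in C^1_c(D)$ and any $C^1$ field $w$ with $w\cdot n=0$ on $D\cap\p\Omega$, the divergence theorem gives
\[
\int_\Omega\psi\big(\tr((\nabla w)^2)-(\dv w)^2\big)+\nabla\psi\cdot\big((w\cdot\nabla)w-w\dv w\big)dx=-\int_{\p\Omega}\psi\,w\cdot(w\cdot\nabla)n\,d\Ha.
\]
Let $\chi\in C^1(\R)$ be convex, vanish near $(-\infty,0]$, and satisfy $\chi'\le1$. We use the identity with $w=\nabla u$ and $\psi=\eta^2\chi(P)/|w|^2$. This is justified by approximating $u$ and $w$ separately in $H^1$, keeping $w\cdot n=0$. Indeed, as a function of $(u,w)$, the weight $\psi$ is $C^1$, and $\psi$, $|w||\p_u\psi|$, and $|w||\nabla_w\psi|$ are bounded.

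The boundary term is at most $C\eps\|w\|_{L^2}\|w\|_{H^1}\le C/\eps$ by Lemma \ref{lem:tails}. So \eqref{algebra} yields
\[
\int_\Omega\eta^2\Big(\chi'(P)(\eps|z|^2-m\,\nu\cdot z)-\chi(P)\frac{|z|^2}{|w|^2}\Big)dx\le2\int_\Omega\eta|\nabla\eta|\chi(P)\frac{|z|}{|w|}\,dx+\frac C\eps.
\]
Now $\chi(P)\le P\chi'(P)\le\frac\eps2|w|^2\chi'(P)$, so the negative quadratic term is at most half of the positive one. Multiply by $\eps$, use Young's inequality, and let $\chi'\uparrow1_{(0,\infty)}$. We obtain
\begin{equation}\label{zbound}
\int_{\{P>0\}}\eta^2\eps^2|z|^2\,dx\le C.
\end{equation}

\textbf{Step 2: Conclusion.} Now let $\chi\in C^1(\R)$ be bounded, vanish near $(-\infty,0]$, and satisfy $0\le\chi'\le1$. By \eqref{algebra},
\[
|\dv(\chi(P)\nu)|\le1_{\{P>0\}}|w|(2\eps|z|+|m|).
\]
The field $\eta^2\bar u\chi(P)\nu$ lies in $W^{1,1}$ and has zero normal trace, so its divergence has integral zero. Letting $\chi(P)\uparrow P^+$ and using \eqref{zbound}, we get
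\[
\int_{\{0<u<1\}}\eta^2P^+|w|\,dx\le C\|w\|_{L^2}+C\le C\eps^{-1/2}.
\]
On $\{P>0,\ \delta\le u\le1-\delta\}$ we have $|w|\ge\delta/(C\eps)$. Together with \eqref{tails}, this shows that $\int_{K\cap\Omega}\xi_\eps^+\le C(\eps^{1/2}/\delta+\delta+\eps)$. Take $\delta=\eps^{1/4}$.
\end{proof}

\subsection{Equipartition and rectifiability}\label{sec:rect}
Consider the varifolds with weight $\eps|\nabla u_\eps|^2dx$ and planes $(\nabla u_\eps)^\perp$. Along a subsequence they converge to a varifold $\sigma V$ on $D$, and $\xi_\eps\wksto\xi$ and $S_\eps\wksto S$. By Lemma \ref{lem:disc}, $-E\le\xi\le0$. Identifying planes $\Pi$ with orthogonal projections, we have
\begin{equation}\label{S}
\sigma\|V\|=E+\xi,\qquad\int\Phi:dS=\sigma\int\Phi(x):\Pi\,dV(x,\Pi)+\int\tr\Phi\,d|\xi|
\end{equation}
for matrix fields $\Phi$. For tangential $\Psi$, the identity \eqref{stress} becomes
\begin{equation}\label{stressLimit}
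\int\nabla\Psi:dS=\int_\Omega\dv(\mu\Psi)c\,dx-\int\Psi\cdot dF.
\end{equation}

\textbf{Step 1: Monotonicity.} Let $\varrho(y)=\varrho_{x,r}(y):=(1-|y-x|^2/r^2)_+^2$ and $\Theta_\eps(x,r):=r^{1-N}\int\varrho\,dE_\eps$. Define $\Theta$ from $E$ in the same way. Note that $\tr S_\eps=(N-1)e_\eps-\xi_\eps$ and $S_\eps\le e_\eps\mathbb I$. So for $B_r(x)\Subset\Omega$, the choice $\Psi=\varrho(y)(y-x)$ in \eqref{stress} gives
\begin{equation}\label{monoEps}
r^N\p_r\Theta_\eps(x,r)\ge-\int\varrho\,\xi_\eps+C\sqrt\varrho\,|\mu_\eps|+r\varrho\,(|\nabla\mu_\eps|+|F_\eps|)\,dy.
\end{equation}
Put $M(x,r):=r^{-N}\int_{B_r(x)\cap\Omega}(|\mu|+r|\nabla\mu|)\,dy$. The same choice in \eqref{stressLimit} gives
\begin{equation}\label{mono}
\p_r\Theta(x,r)\ge\frac1{2r^N}\int\varrho\,d|\xi|-C\Theta(x,r)-CM(x,r).
\end{equation}

If $D=\ov\Omega$, then \eqref{mono} also holds for $x\in\p\Omega$ and small $r$. To see this, let $d\in C^2(\R^N)$ equal the signed distance to $\p\Omega$ near $\p\Omega$, and replace $y-x$ by
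\[
X(y):=y-x-\big((y-x)\cdot\nabla d(y)-d(y)\big)\nabla d(y).
\]
This field is tangential, with $X=y-x+O(|y-x|^2)$ and $\nabla X=\mathbb I+O(|y-x|)$. The additional error is at most $Cr\int\sqrt\varrho\,dE$. It can be absorbed, because $\sqrt\varrho=\varrho+\frac r4\p_r\varrho$.

\textbf{Step 2: The trace inequality.} Let $U(y):=1+\int_0^1M(y,r)\,dr$. There is $r_0>0$ such that
\begin{equation}\label{upper}
\Theta_r^K(y):=r^{1-N}E(K\cap B_r(y))\le CU(y)\qquad\text{for all }y\in\R^N,\ r\le r_0.
\end{equation}
Indeed, pick $x\in K\cap B_r(y)$ and integrate \eqref{mono} from the radius $4r$ up to a small fixed radius. If the ball reaches $\p\Omega$, move its center to the nearest boundary point, multiply the radius by $4$, and continue. Every ball of radius $\rho$ used in this process lies in $B_{C\rho}(y)$, which proves \eqref{upper}.

Since $p>\frac{2N}{N+2}$, there is a finite $s>\max\{p',\frac{Np}{N-p}\}$ with $N(\frac1p-\frac1s)<2$. The Sobolev and Young inequalities give $\|M(\cdot,r)\|_{L^s}\le Cr^{1-N(1/p-1/s)}$. Hence $U\in L^s_{\rm loc}$ and $\|\Theta_r^K\|_{L^s}\le C$. By Fubini's theorem, $\|\Theta_r^K\|_{L^1}\le Cr$. Interpolation bounds $\|\Theta_r^K\|_{L^{p'}}$ by a positive power of $r$. Thus
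\[
y\mapsto\int_K|x-y|^{1-N}dE(x)\le C+C\int_0^{r_0}\Theta_r^K(y)\,\frac{dr}r
\]
belongs to $L^{p'}_{\rm loc}$. Consequently, for $h\ge0$ supported in a fixed ball,
\[
\int_K\int\frac{h(y)}{|x-y|^{N-1}}\,dy\,dE(x)\le C\|h\|_{L^p}.
\]
Applied to the gradient of a compactly supported Sobolev extension, this proves \eqref{trace} for smooth functions. Applied to $(|\mu|+|\nabla\mu|)1_\Omega$, it shows that $U<\infty$ holds $E$-almost everywhere. By \eqref{upper}, the upper $(N-1)$-density of $E$ is then finite $E$-almost everywhere, so $E\ll\Ha$. Now \eqref{trace} follows in general by mollification.

\textbf{Step 3: Positive density in $\Omega$.} Fix an open set $O\Subset\Omega$ and $\tau>0$. We claim that there is $\ell>0$ with
\begin{equation}\label{smallscale}
\limsup_{\eps\to0}E_\eps(\{x\in O:\Theta_\eps(x,\eps)<\ell\})<\tau.
\end{equation}
Tile $\R^N$ by cubes of diameter $\eps/2$. Each cube $Q$ meeting this set has $E_\eps(Q)\le2\ell\eps^{N-1}$. Let $A:=\{\delta\le u\le1-\delta\}$, and let $\zeta\in C^1_c((0,1);[0,1])$ equal $1$ on $[\delta,1-\delta]$. The Sobolev inequality on $Q$ gives
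\[
|A\cap Q|\le C\Big(\int_Q|\nabla\zeta(u)|+\frac{\zeta(u)}\eps\,dx\Big)^{\frac N{N-1}}\le C_\delta E_\eps(Q)^{\frac N{N-1}}\le C_\delta\ell^{\frac1{N-1}}\eps E_\eps(Q).
\]
On $A$ we have $e_\eps\le\xi_\eps^++C/\eps$. By Lemmas \ref{lem:tails} and \ref{lem:disc}, these cubes carry total energy at most $C\delta+C\eps^{1/4}+C_\delta\ell^{1/(N-1)}$. Choosing $\delta$ and then $\ell$ proves \eqref{smallscale}.

The measures $\alpha_\eps:=(\mu_\eps^2+|\nabla\mu_\eps|+|F_\eps|+\eps^{-1/4}\xi_\eps^+)\,dx$ are locally bounded. Fix $r_1<\dist(O,\p\Omega)$. Let $Y_\eps$ be the set of $x\in O$ such that $\Theta_\eps(x,\eps)\ge\ell$ and $\alpha_\eps(B_r(x))\le\lambda E_\eps(B_r(x))$ for all $r\le r_1$. By Besicovitch's covering theorem, we can fix $\lambda$ so that $E_\eps(O\setminus Y_\eps)\le2\tau$ for small $\eps$.

For $x\in Y_\eps$ we have $\int\varrho\,d\alpha_\eps\le\lambda\int\varrho\,dE_\eps$. So \eqref{monoEps} and the Cauchy--Schwarz inequality give
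\[
\p_r\Theta_\eps\ge-\lambda\Big(\frac{\eps^{1/4}}r+1\Big)\Theta_\eps-C\sqrt{\frac{\lambda\Theta_\eps}r}.
\]
Integrating from $\eps$ to $r$, we find
\[
\sqrt{\Theta_\eps(x,r)}\ge e^{-\lambda(\eps^{1/4}\log(r/\eps)+r)}\sqrt\ell-C\sqrt{\lambda r}.
\]
Let $Y$ be the set of subsequential limits of points $x_\eps\in Y_\eps$. Then $\liminf_{r\to0}\Theta(x,r)\ge\ell$ for $x\in Y$. Every compact subset of $O\setminus Y$ has a neighborhood that misses $Y_\eps$ for small $\eps$, so $E(O\setminus Y)\le2\tau$. Thus $E$ has positive lower density $E$-almost everywhere in $\Omega$.

\textbf{Step 4: The discrepancy vanishes.} At $E$-almost every $x\in\Omega$ we have $U(x)<\infty$. By \eqref{mono}, the function $r^{-N}|\xi|(B_{r/2}(x))$ is then integrable near $r=0$. In view of Step 3, the derivative $d|\xi|/dE$ vanishes almost everywhere in $\Omega$.

If $D=\ov\Omega$, use $\Psi=\zeta(d/\delta)\,d\,\nabla d$ in \eqref{stressLimit}, where $\zeta\in C^1_c(\R)$, $\zeta(0)=1$, and $d$ vanishes only on $\p\Omega$. As $\delta\to0$, we have $\Psi\to0$ uniformly and $\nabla\Psi\to1_{\p\Omega}\,n\otimes n$ pointwise and boundedly. By \eqref{S},
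\[
\sigma\int_{\{x\in\p\Omega\}}|\Pi n|^2\,dV(x,\Pi)+|\xi|(\p\Omega)=0.
\]
So $\xi=0$ on $D$, and $|\xi_\eps|=2\xi_\eps^+-\xi_\eps\to0$ in $L^1_{\rm loc}(D)$. Now \eqref{S} and \eqref{stressLimit} give $E=\sigma\|V\|$ and \eqref{firstvar}. By \eqref{trace} and approximation,
\begin{equation}\label{ibp}
\int_\Omega\dv(h\Psi)c\,dx=-\int_{\Sigma_c}h\,\nu_c\cdot\Psi\,d\Ha\qquad\text{for }h\in W^{1,p}(\Omega)\text{ and tangential }\Psi.
\end{equation}
Hence $V$ has locally bounded first variation in $\Omega$, and it is rectifiable there by Allard's theorem. On $\p\Omega$ its weight is absolutely continuous with respect to $\Ha$ and its planes are tangent to $\p\Omega$. So $V$ is rectifiable on $D$.

\subsection{Integrality}\label{sec:integrality}
Extend $\widetilde S_\eps:=S_\eps-\mu_\eps\bar u_\eps\mathbb I$ by zero outside $\Omega$, and set
\[
W_\eps:=\eps^3|D^2u_\eps|^2+\frac{e_\eps}{(\dist(\bar u_\eps,\{0,1\})+\eps)^{1/2}}.
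\]
By \eqref{stress}, and by \eqref{tails} summed over dyadic $\delta$, the measures $|\dv\widetilde S_\eps|+W_\eps\,dx$ are locally bounded on $D$. Let $\alpha$ be a subsequential limit.

Consider the rectifiable set $\{\theta>0\}\cup(D\cap\p\Omega)$, which contains almost all of $\Sigma_c$. At $\Ha$-almost every point $x_0$ of it, the following hold after a rotation.
\begin{itemize}
\item The blow-ups of $V$ converge to the plane $\{y_N=0\}$ with multiplicity $\theta_0:=\theta(x_0)\ge0$.
\item We have $\alpha(B_r(x_0))=O(r^{N-1})$ and $\int_{B_r(x_0)\cap\Omega}|\mu|=o(r^{N-1})$.
\item If $x_0\in\Omega$, the blow-ups of $c$ converge to constants $c^\pm\in\{0,1\}$ on $\{\pm y_N>0\}$. These differ exactly when $x_0\in\Sigma_c$.
\item If $x_0\in\p\Omega$, the blow-ups of $\Omega$ converge to $\{y_N>0\}$ and those of $c$ to its trace $c^+$. Moreover, $x_0$ is a Lebesgue point of $b$, and we put $c^-:=b(x_0)$.
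\end{itemize}
To finish the proof of Proposition \ref{prop:integral}, we show that $\theta_0$ is an integer with the parity of $c^+-c^-$.

\textbf{Step 1: Reduction to a line.} Take $r_k\to0$ and then $\eps_k\ll r_k$. Consider $u_k(y):=u_{\eps_k}(x_0+r_ky)$ in the cylinder $B'\times(-1,1)$, where $B'$ is the unit ball of $\R^{N-1}$. From now on $\eps$ denotes $\eps_k/r_k$. The quantities $e_k$, $\xi_k$, $W_k$, $\widetilde S_k$ are formed with this parameter and with $\mu_k:=r_k\mu_{\eps_k}(x_0+r_k\,\cdot)$, and they vanish outside the rescaled domain. By a diagonal choice we can arrange that
\begin{itemize}
\item $e_k\,dy\wksto\sigma\theta_0\Ha\llcorner\{y_N=0\}$, and $e_k\to0$ in $L^1$ on $\{|y_N|>\frac14\}$;
\item $|\xi_k|+\eps|\nabla'u_k|^2+|\mu_k|\to0$ in $L^1$, where $\nabla'=(\p_1,\dots,\p_{N-1})$;
\item $W_k\,dy$ and $|\dv\widetilde S_k|$ have bounded mass;
\item $u_k$ converges in $L^1$ to the blow-up of $c$, and its trace converges in $L^1$ to $c^-$ if $x_0\in\p\Omega$.
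\end{itemize}
Let $\zeta\in C^1_c((-1,1);[0,1])$ equal $1$ on $[-\frac12,\frac12]$, and put $\vartheta_k(y'):=\int\zeta(y_N)e_k\,dy_N$. For $i,j<N$, the difference $(\widetilde S_k)_{ij}-e_k\delta_{ij}$ tends to $0$ in $L^1$. Integrating the first $N-1$ components of $\dv\widetilde S_k$ against $\zeta\,dy_N$, we see that Lemma \ref{lem:constancy} applies. So $\vartheta_k\to\sigma\theta_0$ in $L^1_{\rm loc}(B')$.

By Fubini's theorem and Fatou's lemma we can now choose a point $y'$ and a subsequence with the following properties. Let $J_k$ be the interval of those $s\in(-\frac12,\frac12)$ for which $(y',s)$ lies in the rescaled domain, and let $v_k:=u_k(y',\cdot)\in H^2(J_k)$. The values of $v_k$ at the endpoints of $J_k$ tend to $c^-$ and $c^+$, and
\begin{gather*}
\int_{J_k}e_\eps(v_k)\to\sigma\theta_0,\qquad\int_{J_k}\Big|\frac\eps2|v_k'|^2-\frac1\eps f(v_k)\Big|\to0,\qquad\eps^3\int_{J_k}|v_k''|^2\le C,\\
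\int_{\{v_k\notin[\delta,1-\delta]\}}e_\eps(v_k)\le C\sqrt{\delta+\eps}\quad\text{for all }\delta\in(0,\tfrac12).
\end{gather*}

\textbf{Step 2: Counting transitions.} Fix $\delta$. Suppose that $v_k'(s)=0$ and $v_k(s)\in[\delta,1-\delta]$. Then $\eps|v_k'(t)|\le C(|t-s|/\eps)^{1/2}$. So on an interval of length $\eps/C_\delta$ we have $\frac1\eps f(v_k)-\frac\eps2|v_k'|^2\ge1/(C_\delta\eps)$, which is impossible for large $k$.

Hence $\{\delta\le v_k\le1-\delta\}$ consists of $n_k$ intervals, on each of which $v_k$ crosses $[\delta,1-\delta]$ monotonically, and $n_k\equiv c^+-c^-\pmod2$. The difference $e_\eps(v_k)-\sqrt{2f(v_k)}|v_k'|$ is nonnegative and bounded by the modulus of the discrepancy. Therefore
\[
\limsup_{k\to\infty}\big|\sigma\theta_0-n_k(\phi(1-\delta)-\phi(\delta))\big|\le C\sqrt\delta.
\]
Letting $\delta\to0$ completes the proof of Proposition \ref{prop:integral}.\qed

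\subsection{Removing the multiplicity}\label{sec:obstacle}
We use a standard profile $\pi_\eps\colon\R\to[0,1]$. It vanishes on $(-\infty,0]$, solves $\eps\pi_\eps'=\sqrt{2f(\pi_\eps)+\eps}$ until it reaches $1$, and is constant afterwards. Thus $\pi_\eps=1$ on $[\sqrt\eps,\infty)$ and $e_\eps(\pi_\eps)\le\sqrt{2f(\pi_\eps)+\eps}\,\pi_\eps'$.

\begin{proof}[Proof of Theorem \ref{thm:static}]
Here $F=0$. By \eqref{firstvar} and \eqref{ibp}, we have $\sigma\theta H_V=\mu\nu_c$ on $\Sigma_c$ and $H_V=0$ on the rest of $\Omega$. So it remains to prove Definition \ref{def:GT}(iv). The hypotheses are invariant under $(u,\mu,f)\mapsto(1-u,-\mu,f(1-\cdot))$. It therefore suffices to fix a ball $B\Subset\Omega$ and a compact set
\[
A\subset B\cap\Sigma_c\cap\{\theta\ge3,\ \mu>0\},
\]
and to show that $\Ha(A)=0$.

\textbf{Step 1: An obstacle problem.} Let $\beta$ be smooth and nondecreasing, with $\beta(0)=0$, $\beta(1)=1$, and $\beta'$ compactly supported in $(0,1)$. For $L\in\N$, let $v=v_\eps^L$ minimize
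\[
\int_Be_\eps(v)-\mu_\eps v-L\beta(v)\,dx\qquad\text{among }v\in u_\eps+H^1_0(B)\text{ with }v\le u_\eps.
\]
Minimizers exist by the direct method. Compare with $u_\eps$ and use $v^2\le C(1+f(v))$. For small $\eps$ this gives
\begin{equation}\label{obstacleEnergy}
\int_Be_\eps(v)\,dx+L\int_B\beta(u_\eps)-\beta(v)\,dx\le C,\qquad\text{with $C$ independent of }L.
\end{equation}

Next we derive an inequality of Lewy--Stampacchia type. Let $\psi\in H^1(B)$ be nonnegative, bounded, and compactly supported, and suppose that it vanishes where $|v|$ is large. We claim that
\begin{equation}\label{LewySt}
L\int_{\{v<u\}}\beta'(v)\psi\,dx\le\int_B\eps\nabla v\cdot\nabla\psi+\Big(\frac1\eps f'(v)-\mu_\eps\Big)\psi\,dx\le L\int_B\beta'(v)\psi\,dx.
\end{equation}
The competitors $v-t\psi$, with $t\downarrow0$, give the upper bound. For the lower bound use $v_t:=\min\{v+t\psi,u\}=v+t\psi-\psi_t$, where $\psi_t:=(v+t\psi-u)^+$. By \eqref{AC},
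\[
\frac\eps2\int_B|\nabla v_t|^2-|\nabla(v+t\psi)|^2\,dx\le-\eps\int_B\nabla u\cdot\nabla\psi_t\,dx=\int_B\Big(\frac1\eps f'(u)-\mu_\eps\Big)\psi_t\,dx.
\]
Since $0\le\psi_t/t\le\psi$ and $\psi_t/t\to\psi1_{\{v=u\}}$, the lower bound follows by dominated convergence.

Now insert $\psi\zeta(v)$ for $\psi$, where $\zeta$ is a cutoff with $|\zeta'|\le1$. As $f'$ has a sign on each side of $[0,1]$, monotone convergence shows that $f'(v)\in L^1_{\rm loc}(B)$. Letting $\zeta\uparrow1$ then removes the restriction that $\psi$ vanish where $|v|$ is large. Hence
\[
-\eps\Delta v+\frac1\eps f'(v)=\mu_\eps+L\omega\beta'(v)\quad\text{in }B,\qquad0\le\omega\le1,\qquad\omega=1\text{ on }\{v<u\}.
\]

For fixed $L$, Proposition \ref{prop:integral} applies to $v_\eps^L$ in the open ball $B$. It yields a phase $c_L\le c$ and an integral varifold $V_L$ with multiplicity $\theta_L$. If $\gamma_L$ denotes the limit of the measures $\omega\nabla\beta(v)\,dx$, then $|\gamma_L|\le C\|V_L\|$ and
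\begin{equation}\label{firstvarL}
\sigma\,\delta V_L(\Psi)=\int_B\dv(\mu\Psi)c_L\,dx-L\int\Psi\cdot d\gamma_L\qquad\text{for }\Psi\in C^1_c(B;\R^N).
\end{equation}

\textbf{Step 2: $\theta_L\le1$ almost everywhere on $\Sigma_c\cap B$.} Let $Z$ be an open cylinder, let $d_Z:=\dist(\cdot,Z)$, and suppose that $\{d_Z\le2h\}\subset B$. For $s\in(0,h)$ put $z_s:=\pi_\eps(d_Z-s)$ and $A_s:=\{z_s<\bar v\}$. For small $\eps$,
\[
Z\cap\{v>0\}\subset A_s\subset\{d_Z<2h\}.
\]
The function $\tilde v:=v-(\bar v-z_s)^+$ is admissible, so
\[
\int_{A_s}e_\eps(v)\,dx\le\int_{A_s}e_\eps(\tilde v)+|\mu_\eps|+L\,dx.
\]
On $A_s$ we have $\tilde v=z_s+(v-1)^+$. Recall that $\sqrt f$ is Lipschitz on $[0,1]$ and that $f$ increases on $[1,\infty)$. So for each $\tau>0$,
\[
e_\eps(\tilde v)\le(1+\tau)e_\eps(z_s)+C_\tau1_{\{v>1\}}e_\eps(v)\qquad\text{on }A_s.
\]
By Lemma \ref{lem:tails}, the energy of $v$ on $\{v\notin[0,1]\}$ tends to zero locally. Moreover, pointwise,
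\[
\int_0^h1_{A_s}e_\eps(z_s)\,ds\le1_{\{0<d_Z<h+\sqrt\eps\}}\int_0^{\bar v}\sqrt{2f+\eps}.
\]
Average over $s$, and let $\eps\to0$ and then $\tau\to0$. Since $c_L\le c$, we obtain
\[
\sigma\|V_L\|(Z)\le\frac\sigma h\int_{\{0<d_Z<h\}}c\,dx+\int_{\{d_Z<2h\}}(|\mu|+L)\,dx.
\]
Now let $Z$ have center $x\in\Sigma_c$, axis $\nu_c(x)$, radius $r$, and height $2h$, where $h=\delta r$. Divide by the area of the base and let $r\to0$. The blow-up of $c$ is the indicator of a half-space, so only one of the two faces contributes. For $\Ha$-almost every $x$ we get $\theta_L(x)\le1+C\delta$. Let $\delta\to0$.

\textbf{Step 3: $\|V_L\|(A)=0$.} Let $A_L:=A\cap\{\theta_L>0\}$. By Step 2, $\theta_L=1$ almost everywhere on $A_L$. By parity, almost all of $A_L$ lies in $\Sigma_{c_L}$, and there $\nu_{c_L}=\nu_c$ because $c_L\le c$.

For every fixed unit vector $X$,
\[
-X\cdot\omega\nabla\beta(v)\le\beta'(v)(|\nabla v|-X\cdot\nabla v)\le C\big(e_\eps(v)-X\cdot\nabla\phi(v)\big).
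\]
In the limit, $-X\cdot\gamma_L\le C\sigma(\|V_L\|-X\cdot Dc_L)$. Take densities with respect to $\Ha$ on $A_L$, and let $X\to\nu_c(x)$ along a countable dense set. This shows that $\nu_c\cdot d\gamma_L/d\Ha\ge0$ almost everywhere on $A_L$.

By \eqref{locality}, \eqref{firstvarL}, and \eqref{ibp} for $c_L$, we conclude that
\[
\frac\mu\theta=\sigma H_V\cdot\nu_c=\sigma H_{V_L}\cdot\nu_c\ge\mu\qquad\text{almost everywhere on }A_L.
\]
But $\mu>0$ and $\theta\ge3$ on $A$. So $A_L$ is a null set.

\textbf{Step 4: The limit $L\to\infty$.} The measure $\lambda_L:=Dc_L-\gamma_L$ is the limit of $(1-\omega)\nabla\beta(v)\,dx$. This density vanishes outside the contact set $\{v=u\}$, on which $\nabla v=\nabla u$ almost everywhere. Therefore
\[
|\lambda_L|\le C\|V_L\|\quad\text{and}\quad|\lambda_L|\le C\|V\|,
\]
with $C$ independent of $L$. By the first bound and Step 3, $|\lambda_L|(A)=0$.

By \eqref{obstacleEnergy}, $c_L\to c$ in $L^1(B)$ and the masses of the $V_L$ are bounded. Dividing \eqref{firstvarL} by $L$ shows that $\gamma_L\to0$ in distributions. So $\lambda_L\to Dc$ in distributions. By the second bound, the densities of $\lambda_L$ with respect to $\|V\|$ converge weakly-$*$ in $L^\infty(\|V\|\llcorner B)$. They all vanish on $A$. Hence $\Ha(A)=|Dc|(A)=0$.
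\end{proof}

\section{Convergence to the Sharp Interface Model}\label{sec:conv}

We now assume all the hypotheses of Section \ref{sec:ass}.

\begin{definition}\label{def:sol}
Let $(c,\mu)$ be as in \eqref{class} with $c(0)=c_0$, and let $b\colon\p\Omega\times(0,T)\to[0,1]$ be measurable. We call $(c,\mu,b)$ a \emph{varifold solution of the MSR model} if, for almost every $t$, there is a Gibbs--Thomson varifold $V_t$ on $\ov\Omega$ for $(c(t),\mu(t))$ such that
\begin{equation}\label{diss}
\mathcal E(t)+\int_0^t\un\A_b(\mu)+\ov\A_b^{\,*}(-\p_tc)\,ds\le I_0[c_0],
\end{equation}
where
\[
\mathcal E(t):=\max\Big\{\sigma\|V_t\|(\ov\Omega),\ I_0[c(t)]+\sigma\int_{\p\Omega}|b(t)-c(t)|\,d\Ha\Big\}.
\]
\end{definition}

If $\mathcal E=I_0[c]$ almost everywhere, then $b$ is the trace of $c$ and $V_t$ is the unit density varifold of $\Sigma_{c(t)}$. In that case $(c,\mu)$ is a BV-solution. We first show that this is what happens for regular evolutions.

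\begin{thm}[Consistency]\label{thm:consistency}
Let $(c,\mu,b)$ be a varifold solution with $\mu$ bounded on $\p\Omega\times(0,T)$. Suppose that $c$ is obtained by transporting $c_0$ along the flow of a tangential field $B\in C([0,T];C^1(\ov\Omega;\R^N))$. Then $\mathcal E=I_0[c]$, equality holds in \eqref{dissBV}, and the equations $\p_tc=\Delta\mu$ and $\p_n\mu=R(c,\mu)$ hold weakly.
\end{thm}
\begin{proof}
Put
\[
\Gamma(t):=I_0[c_0]-I_0[c(t)]-\int_0^t\un\A_b(\mu)+\ov\A_b^{\,*}(-\p_tc)\,ds.
\]
By \eqref{diss}, $0\le\mathcal E-I_0[c]\le\Gamma$. So the part of $V_t$ in excess of $\Sigma_{c(t)}$ has mass at most $\Gamma(t)/\sigma$. By Definition \ref{def:GT}(ii),
\[
\frac d{dt}I_0[c]=\sigma\int_{\Sigma_c}(\mathbb I-\nu_c\otimes\nu_c):\nabla B\,d\Ha\ge\int_\Omega\dv(\mu B)c\,dx-C\Gamma=\la\p_tc,\mu\ra-C\Gamma.
\]
Since $b(1-b)\le|b-c|$, the estimate \eqref{gap} gives $\un\A_b(\mu)\ge\ov\A_b(\mu)-C\Gamma$. Therefore
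\[
\Gamma'+\big[\ov\A_b(\mu)+\ov\A_b^{\,*}(-\p_tc)-\la-\p_tc,\mu\ra\big]\le C\Gamma.
\]
The bracket is nonnegative and $\Gamma(0)=0$. By Gronwall's lemma, both $\Gamma$ and the bracket vanish. So $b=c$ and $-\p_tc\in\p\A_c(\mu)$, which is the weak form of the two equations.
\end{proof}

For smooth $\Sigma_{c(t)}$ and piecewise smooth $\mu$, such a solution is classical by \cite[Theorem 5.3]{LS}. Our main theorem is the following.

\begin{thm}\label{thm:main}
Let $N\ge2$, $T>0$, and $c_0\in BV(\Omega;\{0,1\})$. Let $c_\eps$ be weak solutions of the CHR$_\eps$ model with well-prepared data. Along a subsequence, $(c_\eps,\mu_\eps)$ converges to $(c,\mu)$ as in \ref{F3}, and the traces of $c_\eps$ converge weakly in $L^2(\p\Omega\times(0,T))$ to a function $b$. The triple $(c,\mu,b)$ is a varifold solution of the MSR model, and for almost every $t$,
\begin{equation}\label{chain}
\mathcal E(t)\le\limsup_{\eps\to0}I_\eps[c_\eps(t)]\le I_0[c_0]-\int_0^t\un\A_b(\mu)+\ov\A_b^{\,*}(-\p_tc)\,ds.
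\end{equation}
If $q=2$, then moreover $\p_tc=\Delta\mu$ and $\p_n\mu=j$ hold weakly, where $j$ is the weak limit of $R(c_\eps,\mu_\eps)$.
\end{thm}

\begin{proof}
\textbf{Step 1: Boundary values.} By \ref{F3} and \eqref{bdryEnergy}, we have $\int_0^T\int_{\p\Omega}f(c_\eps)\le C\eps$. So $\dist(c_\eps,\{0,1\})\to0$ in $L^2(\p\Omega\times(0,T))$. Along a subsequence, the traces of $(c_\eps,\mu_\eps)$ generate a Young measure concentrated on $\{0,1\}\times\R$. Its barycenter is $(b,\mu)$, where $0\le b\le1$. In particular, $\phi(c_\eps)\wkto\sigma b$ on the boundary. If $q=2$, then $R(c_\eps,\mu_\eps)$ is bounded in $L^2$, and the last assertion follows from \ref{F2}.

For $X\in C^1(\ov\Omega;\R^N)$ with $|X|\le1$,
\[
\int_\Omega\phi(c_\eps)\dv X\,dx-\int_{\p\Omega}\phi(c_\eps)X\cdot n\,d\Ha\le I_\eps[c_\eps].
\]
Integrate over a time interval, pass to the limit, and localize in time. For almost every $t$ and all $X$ in a countable dense set, we find
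\[
-\sigma\int_\Omega X\cdot dDc(t)+\sigma\int_{\p\Omega}(c(t)-b(t))X\cdot n\,d\Ha\le\limsup_{\eps\to0}I_\eps[c_\eps(t)].
\]
The supremum of the left-hand side over $X$ is the second entry in the definition of $\mathcal E(t)$.

\textbf{Step 2: Gibbs--Thomson relation.} The convergence of $\mu_\eps$ is only weak in time. As in \cite{Roger}, we compensate for this by using that the curvature depends on $c(t)$ alone.

By Fatou's lemma, for almost every $t$ the sequence $\mu_\eps(t)$ has a subsequence converging weakly in $H^1(\Omega)$. For each such limit $\mu'$, Theorem \ref{thm:static} provides a Gibbs--Thomson varifold on $\ov\Omega$ for $(c(t),\mu')$, of mass at most $\sigma^{-1}\limsup I_\eps[c_\eps(t)]$. Fix one limit $\mu'$, and call its varifold $V_t$. By \eqref{GT} and \eqref{locality}, all the limits agree $\Ha$-almost everywhere on $\Sigma_{c(t)}$.

For tangential $\Psi$, let $l(h):=\int_\Omega\dv(h\Psi)c(t)\,dx$. By \eqref{ibp}, $l$ takes the value $l(\mu')$ at every limit. For $M\in\N$ let $a_\eps^M$ be the indicator of $\{t:\|\mu_\eps(t)\|_{H^1}\le M\}$. Then
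\[
a_\eps^M(t)\big(l(\mu_\eps(t))-l(\mu')\big)\to0.
\]
Let $(a^M,\mu^M)$ be a weak limit point of $(a_\eps^M,a_\eps^M\mu_\eps)$ in $L^2(0,T;\R\times H^1(\Omega))$. By Mazur's lemma, convex combinations of tails of this sequence converge for almost every $t$. So $l(\mu^M(t))=a^M(t)l(\mu')$ outside a null set that does not depend on $\Psi$.

By Chebyshev's inequality, $\|1-a^M\|_{L^1}\le C/M^2$ and $\|\mu-\mu^M\|_{L^1(0,T;H^1)}\le C/M$. Letting $M\to\infty$ along a subsequence, we get $l(\mu(t))=l(\mu')$ for almost every $t$ and all $\Psi$. By \eqref{ibp}, $\mu(t)=\mu'$ almost everywhere on $\Sigma_{c(t)}$. Thus $V_t$ is a Gibbs--Thomson varifold for $(c(t),\mu(t))$, and the first inequality in \eqref{chain} holds.

\textbf{Step 3: Dissipation.} The function $-G$ is continuous, bounded below, and convex in its second argument. Apply lower semicontinuity for the Young measure of Step 1, and then Jensen's inequality on each of the lines $\{0\}\times\R$ and $\{1\}\times\R$. This gives
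\[
\liminf_{\eps\to0}\int_0^t\A_{c_\eps}(\mu_\eps)\,ds\ge\int_0^t\un\A_b(\mu)\,ds.
\]
Next let $v$ be a simple function of time with values in $C^1(\ov\Omega)$. Since $|G(c_\eps,v)|\le C_v(1+|c_\eps|)$, Step 1 shows that $\int_0^t\A_{c_\eps}(v)\to\int_0^t\ov\A_b(v)$. So
\[
\liminf_{\eps\to0}\int_0^t\A^*_{c_\eps}(-\p_tc_\eps)\,ds\ge\int_0^t\la-\p_tc,v\ra-\ov\A_b(v)\,ds.
\]
The functional $\ov\A_b$ is continuous on the separable space $H^1(\Omega)$. Hence the supremum of the right-hand side over $v$ is $\int_0^t\ov\A_b^{\,*}(-\p_tc)\,ds$. Passing to the limit in \eqref{dissEps} proves the second inequality in \eqref{chain}, and with it \eqref{diss}.
\end{proof}

\begin{remark}
If \eqref{EC} holds, then $I_\eps[c_\eps(t)]\to I_0[c(t)]$ almost everywhere along a subsequence. So $\mathcal E=I_0[c]$, and we recover \cite[Theorem 5.5]{LS} for potentials satisfying \eqref{ass:f}. Conversely, if the limit is regular in the sense of Theorem \ref{thm:consistency}, then \eqref{chain} shows that \eqref{EC} holds. Finally, if $R(0,\cdot)=R(1,\cdot)$, then $\un\A_b=\ov\A_b=\A_c$, and every limit satisfies \eqref{dissBV}.
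\end{remark}

\begin{remark}
Step 2 uses only the energy bound, the convergence of $c_\eps(t)$, and the weak convergence of $\mu_\eps$ in $L^2(0,T;H^1(\Omega))$. For the Cahn--Hilliard equation these are proved in \cite{Chen}. So for $f$ as in \eqref{ass:f}, the limits obtained there also admit Gibbs--Thomson varifolds on $\ov\Omega$, in every dimension. This supplies the curvature and contact angle conditions asked for in \cite{HS}.
\end{remark}

\section{Failure of Energy Convergence}\label{sec:example}

\begin{thm}\label{thm:example}
Let $\Omega\subset\R^2$ be the unit disc and let $f(s)=s^2(1-s)^2$. There are $T>0$, a reaction rate
\[
R(s,w)=k(s)(w_*-w)
\]
satisfying \eqref{ass:R} with $q=2$, and weak solutions $c_\eps$ with well-prepared data, whose limit $(c,\mu,b)$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item The initial interface consists of two concentric circles in $\Omega$.
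\item On a set of times of positive measure, $c(t)=0$ near $\p\Omega$, while $b(t)=1$ and $\liminf I_\eps[c_\eps(t)]\ge I_0[c(t)]+\pi\sigma$. In particular, \eqref{EC} fails.
\item There is no $\tilde\mu$ for which $(c,\tilde\mu)$ is a BV-solution on $(0,T)$.
\end{enumerate}
\end{thm}

The initial phase $\{c=1\}$ consists of a central disc and a thin film along $\p\Omega$. The reaction drains the film. The disc feeds it, at a rate that grows as the disc shrinks. We choose the initial thickness at the threshold where the film is about to be lost.

\begin{proof}
Let $\rho_*:=\frac15$ and
\[
J(\rho_1,\rho_2):=\sigma\frac{1/\rho_1+1/\rho_2}{\log(\rho_2/\rho_1)},\qquad J_*:=J(\rho_*,1),\qquad w_*:=-\sigma-J_*.
\]
Since $\log5>\frac65$, we have $\p_1J(\rho_*,1)<0$. Let $k\colon\R\to[\kappa,1]$ be smooth and Lipschitz, with $k(0)=\kappa$ and $k(1)=1$. Let $t_0:=3\tau/J_*$ and $T:=2t_0$.

We will choose $\tau>0$ small, and then $\kappa>0$ small. Except in the stability estimate of Step 1, constants are independent of $\tau$ and $\kappa$. The symbol $o(1)$ denotes a quantity that tends to zero with $\tau$, uniformly in everything else. The limit $\eps\to0$ is always taken first.

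\textbf{Step 1: The diffuse solutions.} Weak solutions exist by \ref{F1}. They lie in $L^2(0,T;H^2)$ and satisfy $\Delta c_\eps\in L^2(0,T;H^1)$, so they belong to $C([0,T];H^1)$. Take two of them. Let $z$, $m$, and $h$ be the differences of $c_i$, $\mu_i$, and $f'(c_i)$, and put
\[
\Gamma:=1+\|\mu_2\|_{H^1}+\|c_1\|_{H^2}+\|c_2\|_{H^2}\in L^2(0,T).
\]
The Sobolev and Agmon inequalities in the plane give
\[
\|h\|_{H^1}+\|(k(c_1)-k(c_2))(w_*-\mu_2)\|_{L^2(\p\Omega)}\le C\Gamma\|z\|_{H^1}.
\]
By \ref{F2},
\[
\frac\eps2\frac d{dt}\|z\|_{H^1}^2=\Big\la\p_tz,m-\frac h\eps+\eps z\Big\ra\le-\frac1C\|m\|_{H^1}^2+C\Gamma^2\|z\|_{H^1}^2.
\]
So solutions are unique and depend continuously on the data, in $C([0,T];H^1)$. In particular, radial data give radial solutions.

Let $\F_\eps:=I_\eps-w_*\int_\Omega c$, and define $\F_0$ from $I_0$ in the same way. By \ref{F2} and $k\le1$,
\begin{equation}\label{lyap}
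-\frac d{dt}\F_\eps[c_\eps]=\int_\Omega|\nabla\mu_\eps|^2dx+\int_{\p\Omega}k(c_\eps)(\mu_\eps-w_*)^2d\mathcal H^1\ge\frac1C\|\p_tc_\eps\|^2_{H^1(\Omega)^*}.
\end{equation}
Write $r$ for the radial variable. For $\lambda\in[\tau^3,\tau^{3/2}]$, let $c_\eps^\lambda$ be the solution with
\[
c_\eps^\lambda(0)=\pi_\eps\big(\sqrt{\rho_*^2+2\tau}-r\big)+\pi_\eps\big(r-\sqrt{1-2\lambda}\big).
\]
These data are continuous in $\lambda$, and well prepared along every convergent sequence $\lambda_\eps\to\lambda$. For small $\eps$,
\[
\F_\eps[c_\eps^\lambda(0)]=\F_*+O(\tau),\qquad\F_*:=2\pi\sigma(1+\rho_*)-w_*\pi\rho_*^2.
\]

\textbf{Step 2: Structure of the limits.} Let $(c,\mu,b)$ be any limit of $c_\eps:=c_\eps^{\lambda_\eps}$ as in Theorem \ref{thm:main}. By \eqref{lyap} and the energy bound, $c_\eps(t)\to c(t)$ in $L^1$ for every $t$. Moreover, $c(t)$ is bounded in $BV$ and lies within $C\sqrt\tau$ of $c_*:=1_{\{r<\rho_*\}}$ in $H^1(\Omega)^*$. Hence
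\begin{equation}\label{close}
\|c(t)-c_*\|_{L^1}=o(1),\qquad I_0[c(t)]\le\limsup_{\eps\to0}I_\eps[c_\eps(t)]\le2\pi\sigma(1+\rho_*)+o(1).
\end{equation}
In particular, $c(t)$ jumps at a radius $\rho_1=\rho_*+o(1)$, and its other jump radii have sum at most $1+o(1)$. We record two further facts, valid for almost every $t$.

First, take any subsequence along which $\mu_\eps(t)$ is bounded in $H^1$, and apply Theorem \ref{thm:static}. The resulting varifold is rotation invariant and integral, so it is a sum of concentric circles. Circles have nonzero curvature. By Definition \ref{def:GT}, those in $\Omega$ are therefore the jumps of $c(t)$, with multiplicity one. If $\theta_\p$ is the multiplicity of $\p\Omega$, then along a further subsequence
\begin{equation}\label{quant}
I_\eps[c_\eps(t)]\to I_0[c(t)]+2\pi\sigma\theta_\p,\qquad\lim c_\eps(t)|_{\p\Omega}\equiv c(t)|_{\p\Omega}+\theta_\p\pmod2.
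\end{equation}
Also, by Theorem \ref{thm:main}, $\mu(t)=\sigma/r$ at each downward jump of $r\mapsto c(r,t)$, and $\mu(t)=-\sigma/r$ at each upward jump.

Second, let $\psi\ge0$ be smooth, and suppose that $c(t)$ is constant on its support. Then $s\mapsto\int\psi c(s)$ has an extremum at $t$, so $\la\p_tc(t),\psi\ra=0$. Hence $\mu(t)$ is harmonic between the jumps, and $\p_r\mu=j$ at $r=1$. Suppose that, for all $t$ in some measurable set, the boundary limit in \eqref{quant} is $1$ for every such subsequence. By Chebyshev's inequality for $\|\mu_\eps\|_{H^1}$, the boundary values then tend to $1$ in measure on that set. On it we therefore have
\begin{equation}\label{robin}
b=1\quad\text{and}\quad\p_r\mu=w_*-\mu\quad\text{at }r=1.
\end{equation}

\textbf{Step 3: Motion while the film is visible.} Let $\zeta$ be a smooth radial cutoff with values in $[0,1]$. Let it equal $1$ exactly on $\{r\le\frac23\}$ and vanish on $\{r\ge\frac34\}$. The functions
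\[
x(t):=\frac1{2\pi}\int_\Omega\zeta c(t)-\frac{\rho_*^2}2,\qquad y(t):=\frac1{2\pi}\int_\Omega(1-\zeta)c(t)\ge0
\]
belong to $H^1(0,T)$, with $x(0)=\tau$ and $y(0)=\lambda$.

Suppose that $y(t)>0$. By \eqref{close}, a component of $\{c(t)=1\}$ meeting $\{r>\frac23\}$ is an annulus of width $o(1)$. If both of its boundary circles were in $\Omega$, their radii would have sum at least $\frac43-o(1)$, which is too large. So $c(t)=1$ on $\{\rho_2<r<1\}$, where $\rho_2=1-o(1)$ is a jump radius. The jump radii other than $\rho_1$ and $\rho_2$ then have sum $s=o(1)$, and $\theta_\p=0$ in \eqref{quant}. It follows that
\[
x=\frac{\rho_1^2-\rho_*^2}2+O(s^2),\qquad y=\frac{1-\rho_2^2}2,\qquad\F_0[c(t)]=\F_*+2\pi\sigma s+O(|x|+y+s^2).
\]
Since $\F_0[c(t)]\le\F_*+C\tau$, we get $s\le C(\tau+|x|+y)$. We also find a constant $L$ such that
\begin{equation}\label{high}
y(t)>0\ \text{ and }\ |x(t)|+y(t)\le7\tau\quad\Longrightarrow\quad\F_0[c(t)]>\F_*-L\tau.
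\end{equation}

For almost every $t$ with $y(t)>0$, Step 2 and \eqref{robin} determine $\mu$ on $\{r>\rho_1\}$. We have $r\p_r\mu=-J(\rho_1,\rho_2)$ on $(\rho_1,\rho_2)$, and $r\p_r\mu=-Q(\rho_2)$ on $(\rho_2,1)$, where
\[
Q(\rho):=\frac{-w_*-\sigma/\rho}{1+\log(1/\rho)},\qquad Q(1)=J_*.
\]
Thus $\dot x=-J$ and $\dot y=J-Q$. With $A:=-\p_1J(\rho_*,1)/\rho_*>0$, this gives
\begin{equation}\label{ODE}
\dot x=-J_*+o(1),\qquad\dot y=-Ax+O(x^2+y+\tau^2)\qquad\text{a.e. on }\{y>0\}.
\end{equation}
Almost everywhere on $\{y=0\}$ we have $\dot y=0$. So, on any interval $[0,t]$ on which $|x|\le6\tau$,
\begin{equation}\label{ybound}
|y-\lambda|\le C\tau^2,\qquad\text{and}\qquad\dot y=-Ax+O(\tau^{3/2})\ \text{ a.e. on }\{y>0\}.
\end{equation}

\textbf{Step 4: Choice of the data.} Take first $\lambda_\eps=\tau^{3/2}$. By \eqref{ODE} and \eqref{ybound}, every limit has $y>0$ and $|x|\le6\tau$ on $[0,T]$. By \eqref{high} and lower semicontinuity, the inequality
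\begin{equation}\label{threshold}
\F_\eps[c_\eps^\lambda(t_0)]\ge\F_*-L\tau
\end{equation}
holds for $\lambda=\tau^{3/2}$ and small $\eps$.

Now let $\lambda_\eps$ be the smallest $\lambda\in[\tau^3,\tau^{3/2}]$ satisfying \eqref{threshold}. By continuity in $\lambda$, along a subsequence either $\lambda_\eps=\tau^3$ for all $\eps$, or equality holds in \eqref{threshold} for all $\eps$. Fix a limit $(c,\mu,b)$ of this subsequence. It satisfies (i). By \eqref{lyap} and \eqref{threshold},
\begin{equation}\label{smallDiss}
\F_\eps[c_\eps(t)]=\F_*+O(\tau)\ \text{ on }[0,t_0],\qquad\int_0^{t_0}\dot x^2+\|\nabla\mu\|_{L^2}^2\,dt\le C\tau.
\end{equation}

Let $Z:=\{t\in(0,t_0):y(t)=0\}$. We claim that $|Z|\ge\eta\tau$ for a small constant $\eta>0$. Suppose not. Then \eqref{ODE} and \eqref{smallDiss} give
\[
|x(t)-\tau+J_*t|\le(C\sqrt\eta+o(1))\tau\le\tau/4\qquad\text{on }[0,t_0].
\]

Consider the case $\lambda_\eps=\tau^3$. On $[0,t_0/12]$ we have $x\ge\tau/2$. So \eqref{ybound} gives
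\[
y(t_0/12)\le\tau^3-\frac{A\tau}4\Big(\frac{t_0}{12}-\eta\tau\Big)<0,
\]
which is impossible.

Consider the case of equality in \eqref{threshold}. There is $t_1\in[2t_0/3,t_0]$ with $y(t_1)>0$, and $x(t_1)\le-3\tau/4$. As long as $y$ stays positive after $t_1$, \eqref{ODE} keeps $x$ in $[-6\tau,-3\tau/4]$, and then $y$ increases by \eqref{ybound}. So $y(T)>0$, and \eqref{high} applies at time $T$. By \eqref{lyap},
\[
\F_*-L\tau<\F_0[c(T)]\le\liminf_{\eps\to0}\F_\eps[c_\eps(t_0)]=\F_*-L\tau.
\]
This contradiction proves the claim.

\textbf{Step 5: The hidden film.} By \eqref{smallDiss}, there is a constant $M$ such that $Z':=\{t\in Z:\|\nabla\mu(t)\|_{L^2}^2\le M\}$ has measure at least $\eta\tau/2$. Let $t\in Z'$ be a time at which Step 2 applies. If $r'<r''$ are consecutive jump radii, the values of $\mu$ there differ by at least $\sigma/r'$. Hence
\[
M\ge\frac{2\pi\sigma^2}{r'(r''-r')},
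\]
and both $r'$ and $r''-r'$ are bounded below. If $c(t)$ had more than one jump, it would thus have an upward jump, and be constant on an interval of fixed length on either side of it. Since $c_*$ is nonincreasing, this contradicts \eqref{close} for small $\tau$.

Therefore $c(t)=1_{\{r<\rho_1\}}$ and $\F_0[c(t)]=\F_*-2\pi\sigma+o(1)$. By \eqref{smallDiss}, every limit point of $I_\eps[c_\eps(t)]$ equals $I_0[c(t)]+2\pi\sigma+o(1)$. So $\theta_\p=1$ in \eqref{quant}, and \eqref{robin} holds almost everywhere on $Z'$. This proves (ii). We now fix $\tau$.

\textbf{Step 6: Violation of \eqref{dissBV}.} For almost every $t\in Z'$, the potential $\mu$ is harmonic on $\{\rho_1<r<1\}$, equals $\sigma/\rho_1$ at $r=\rho_1$, and satisfies \eqref{robin}. So, for a constant $j_0>0$,
\[
-\frac d{dt}\int_\Omega c\,dx=2\pi\frac{\sigma/\rho_1-w_*}{1+\log(1/\rho_1)}\ge2\pi j_0.
\]
The trace of $c(t)$ is $0$, and $-G(0,v)=\kappa(v^2/2-w_*v)$. Testing the convex conjugate with the constant $v=j_0/\kappa$ gives
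\[
\A_c^*(-\p_tc)\ge\frac{\pi j_0^2}\kappa+2\pi w_*j_0\qquad\text{a.e. on }Z'.
\]
At all times, $\A_c^*\ge0$ and $\A_c\ge-\pi w_*^2$. So if \eqref{dissBV} held for some $t\in(t_0,T)$ and some potential $\tilde\mu$, we would get $\eta\tau/\kappa\le C$. This is false for small $\kappa$, which proves (iii).
\end{proof}

\end{document}
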